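\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\title{A short computation of the equivariant cohomology ring\\
of a cohomogeneity-one action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Carlson--Goertsches--He--Mare description of the
rational Borel equivariant cohomology ring of a cohomogeneity-one action.
\end{abstract}

\section{Introduction}

Actions of compact Lie groups with one-dimensional orbit space are a standard
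source of examples in geometry, largely because a few subgroups determine them.
By Mostert's theorem~\cite{Mos}, as completed by Galaz-Garc\'ia and
Zarei~\cite{GZ}, a closed, connected manifold with such an action of a
connected group $G$ is either the mapping torus of a right translation of a
homogeneous space, or a double mapping cylinder
\[
  G/K^-\,\cup\,\bigl([-1,1]\times G/H\bigr)\,\cup\,G/K^+ ,
\]
where $H<K^\pm\le G$ and $K^\pm/H$ are (integral) homology spheres.

Goertsches and Mare~\cite{GM14,GM17} showed that the equivariant cohomology of
these manifolds is Cohen--Macaulay, and Amann and Zarei~\cite{AZ} studied the
same property for Alexandrov spaces. The ring itself was determined by Carlson,
Goertsches, He, and Mare~\cite{CGHM}, and Carlson~\cite{Car} obtained analogues
in K-theory. We reprove the three theorems in the introduction of~\cite{CGHM}
under their original hypotheses; in particular, no group is assumed connected.

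Cohomology has rational coefficients, $H^*_\Gamma$ means $H^*(B\Gamma)$, and
$\rho_\pm^*\colon H^*_{K^\pm}\to H^*_H$ are the restriction maps. A bundle is
\emph{orientable} if the fundamental group of its base acts trivially on the
cohomology of its fibre. In the first two theorems, $M$ is the double mapping
cylinder associated with closed subgroups $H<K^\pm$ of a compact Lie group $G$,
and the isomorphisms are of graded $H^*_G$-algebras, with $H^*_G$ acting
through its restrictions to $K^\pm$.

\begin{theorem}[\cite{CGHM}]\label{thm:odd}
Suppose $K^\pm/H$ are homology spheres.
\begin{itemize}
\item[(a)] If $\dim K^+/H$ is odd, $\dim K^-/H$ is even, and $BH\to BK^+$ is
orientable with Euler class $e$, then $\rho_-^*$ is injective,
$H^*_{K^+}\cong H^*_H[e]$, and
\[
  H^*_GM\;\cong\;H^*_{K^-}\oplus eH^*_H[e]\;\subseteq\;H^*_H[e].
\]
\item[(b)] If both dimensions are odd and $BH\to BK^\pm$ are orientable with
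Euler classes $e_\pm$, then $H^*_{K^\pm}\cong H^*_H[e_\pm]$ and
\[
  H^*_GM\;\cong\;H^*_H[e_-,e_+]/(e_-e_+).
\]
\end{itemize}
\end{theorem}

The deepest case is that of two even-dimensional spheres. Here a maximal torus
$S$ of $H$ is also maximal in $K^\pm$, and the Weyl groups $W(K^\pm)$ generate
a finite subgroup $\Xi$ of $\Aut S$. We will see that $W(H)$ is normal in $\Xi$
and that $\Xi/W(H)$ is dihedral. Its order is denoted by $2k$, with $k=1$
allowed.

\begin{theorem}[\cite{CGHM}]\label{thm:even}
Suppose $K^\pm/H\approx S^{2n_\pm}$ and both bundles $BH\to BK^\pm$ are
orientable. Then $\rho_\pm^*$ are injective, $k(n_-+n_+)$ is even, and
\[
  H^*_GM\;\cong\;(\im\rho_-^*\cap\im\rho_+^*)\otimes H^*S^{k(n_-+n_+)+1}.
\]
\end{theorem}

The remaining statement covers actions whose orbit space is a circle.

\begin{theorem}[\cite{CGHM}]\label{thm:circle}
Let $K$ be a closed subgroup of $G$ and $M$ the mapping torus of the right
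translation $r_g$ of $G/K$ by $g\in N_G(K)$. Then
\[
  H^*M\cong H^*(G/K)^{\langle r_g^*\rangle}\otimes H^*S^1,
  \qquad
  H^*_GM\cong (H^*_K)^{\langle r_g^*\rangle}\otimes H^*S^1,
\]
as algebras over $H^*(M/G)\cong H^*S^1$ and over $H^*_G\otimes H^*S^1$,
respectively.
\end{theorem}

Our main contribution is the proof of Theorem~\ref{thm:even}. The point is to
show that the odd cohomology, which is a module of anti-invariants of the
dihedral group, is free on one generator over the even cohomology. The only
earlier proof we know~\cite[\S5.2]{CGHM} passes to complex coefficients,
decomposes $H^*_H$ into eigenspaces of a rotation, establishes a trichotomy and
the primality of certain classes, and then builds a generator in each of the
three cases. We use none of these steps. We show directly that any nonzero
anti-invariant of least degree is a generator (Lemma~\ref{lem:cyclic}), and
read off its degree from a Poincar\'e series. For Theorem~\ref{thm:odd}, one
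observation about the Euler class replaces the separate treatment
in~\cite[\S4]{CGHM} of the circle, the higher spheres, and the Poincar\'e
sphere. Section~\ref{sec:general} is a condensed version of
\cite[\S\S2--3]{CGHM}.

The methods come from the theory of reflection groups. The induction in
Lemma~\ref{lem:cyclic} is Chevalley's~\cite{Che}, with fibre integration in the
role of the divided differences of~\cite{BGG,Dem}; for Chevalley's argument
beyond polynomial rings, compare Hochster and Eagon~\cite{HE}. For a reflection
group acting on a polynomial ring, relative invariants are free of rank one by
a theorem of Stanley~\cite{Sta77}. We do not use that theorem, and for
disconnected groups $\Xi$ need not be a reflection group. The degree
computation is modelled on the classical way of counting reflections from
Molien's series~\cite[\S4]{Sta79}, and Poincar\'e series of the
Mayer--Vietoris sequence appear already in~\cite[\S5]{GM14}.

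\section{Mapping tori and double mapping cylinders}\label{sec:general}

Let $\Gamma$ be a compact Lie group with identity component $\Gamma_0$, maximal
torus $S$, and Weyl group $W(\Gamma)=N_\Gamma(S)/Z_\Gamma(S)\le\Aut S$. The
ring $H^*_S$ is polynomial on $\dim S$ generators of degree two. By Borel's
theorem~\cite{Bor}, $H^*_{\Gamma_0}=(H^*_S)^{W(\Gamma_0)}$, and this ring is
again polynomial. Transfer~\cite[Prop.~3G.1]{Hat}, together with the fact that
$N_\Gamma(S)$ meets every component of $\Gamma$, gives
\begin{equation}\label{eq:borel}
  H^*_\Gamma=(H^*_{\Gamma_0})^{\pi_0\Gamma}=(H^*_S)^{W(\Gamma)} .
\end{equation}
In particular, $H^*_\Gamma$ is an integral domain concentrated in even degrees.

\subsection{Mapping tori}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Moving $g$ along a path in $N_G(K)$ changes neither $r_g^*$ nor the equivariant
isomorphism type of $M\to S^1$. Elements of finite order are dense in the
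compact abelian group $\overline{\langle g\rangle}$, so we may assume
$g^\ell=1$ for some $\ell\ge1$. Then $M$ and its Borel construction are the
quotients of $G/K\times S^1$ and $BK\times S^1$ by a free action of $\Z/\ell$,
whose generator acts by $r_g$ on the first factor and by a rotation on the
second. Transfer and the K\"unneth formula give both isomorphisms.
\end{proof}

\subsection{Double mapping cylinders}

\begin{proposition}[{\cite[\S3.2]{CGHM}}]\label{prop:MV}
For the double mapping cylinder $M$ associated with arbitrary closed subgroups
$H\le K^\pm\le G$, we have
\[
  H_G^{\mathrm{even}}M\cong H^*_{K^-}\times_{H^*_H}H^*_{K^+},
  \qquad
  H_G^{\mathrm{odd}}M\cong
  \bigl(H^*_H/(\im\rho_-^*+\im\rho_+^*)\bigr)[1],
\]
where $[1]$ raises degrees by one. The first is an isomorphism of
$H^*_G$-algebras. An even class acts on the odd part through multiplication by
its restriction to $H^*_H$, and the product of two odd classes is zero.
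\end{proposition}

\begin{proof}
The Borel construction $M_G$ is the double mapping cylinder of
$BK^-\leftarrow BH\to BK^+$. Let $Y=BK^-\sqcup BK^+$ be the union of its ends
and $J=[-1,1]$. Excision gives
\[
  H^*(M_G,Y)\cong H^*(BH\times J,\,BH\times\partial J)\cong H^{*-1}_H .
\]
This lies in odd degrees and $H^*Y$ lies in even degrees, so the sequence of
the pair becomes
\[
  0\to H_G^{\mathrm{even}}M\to H^*_{K^-}\times H^*_{K^+}
  \xrightarrow{\ \rho_+^*-\rho_-^*\ } H^*_H\to H_G^{\mathrm{odd}}M\to0 .
\]
The first map is a map of $H^*_G$-algebras. The map onto $H_G^{\mathrm{odd}}M$
is $H_G^{\mathrm{even}}M$-linear by naturality of the relative cup product.
A product of two odd classes is even and restricts to zero on $Y$, so it
vanishes.
\end{proof}

\section{Sphere bundles of classifying spaces}

Let $H<K$ be compact Lie groups with $K/H$ a homology $n$-sphere. If $n$ is
even, then $\chi(K/H)=2$, so a maximal torus of $K$ has a fixed point on $K/H$
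and is conjugate into $H$~\cite{HS}. Thus a maximal torus of $H$ is maximal in
$K$, and by \eqref{eq:borel} the restriction $\rho^*\colon H^*_K\to H^*_H$ is
injective.

Now suppose $BH\to BK$ is orientable. Then $n\ge1$, since for $n=0$ some
element of $K$ exchanges the two points of $K/H$. There is an exact Gysin
sequence of $H^*_K$-modules~\cite[\S3.7]{MT}
\[
  \cdots\to H_K^{*-n-1}\xrightarrow{\ e\ }H^*_K\xrightarrow{\ \rho^*\ }H^*_H
  \xrightarrow{\ \partial\ }H_K^{*-n}\to\cdots .
\]
The Euler class $e\in H_K^{n+1}$ is the transgression of the fundamental class
of the fibre; for a sphere bundle it is the usual Euler class. All these rings
lie in even degrees, so $e=0$ if $n$ is even and $\partial=0$ if $n$ is odd.
Hence we have exact sequences
\begin{align}
  0\to H^*_K\xrightarrow{\ \rho^*\ }H^*_H\xrightarrow{\ \partial\ }
  H_K^{*-n}\to0 &\qquad(n\text{ even}),\label{eq:gysineven}\\
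  0\to H_K^{*-n-1}\xrightarrow{\ e\ }H^*_K\xrightarrow{\ \rho^*\ }H^*_H\to0
  &\qquad(n\text{ odd}).\label{eq:gysinodd}
\end{align}

\begin{proposition}[Cf.~{\cite[\S4]{CGHM}}]\label{prop:split}
If $n$ is odd and $BH\to BK$ is orientable, there is an isomorphism of graded
algebras $H^*_K\cong H^*_H[e]$ under which $\rho^*$ is evaluation at $e=0$.
\end{proposition}

\begin{proof}
Let $\m$ be the ideal of positive-degree elements in the polynomial ring
$H^*_{K_0}$. We first show that $e\notin\m^2$. By Bredon's theorem~\cite{Bre},
a homogeneous homology sphere is a sphere or the Poincar\'e sphere, which is
finitely covered by $S^3$. So there is a map $f\colon S^n\to K/H$ of nonzero
degree. Even homotopy groups of a compact Lie group are finite~\cite{Ser}, so
the last term of the exact sequence
\[
  \pi_{n+1}(BK)\to\pi_n(K/H)\to\pi_n(BH)=\pi_{n-1}(H)
\]
is finite. Thus a nonzero multiple of $f$ is the boundary of some
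$\phi\colon S^{n+1}\to BK$. This multiple is null-homotopic in the total space
of the bundle pulled back along $\phi$. The fundamental cohomology class of the
fibre therefore does not extend over that total space, which means that
$\phi^*e\ne0$. Since $\phi$ lifts to the covering $BK_0$ and products of
positive-degree classes vanish on a sphere, $e\notin\m^2$.

The class $e$ is invariant under the finite group $\pi_0K$, so we can choose a
graded, $\pi_0K$-stable complement $U$ to $\Q e\oplus\m^2$ in $\m$. A
homogeneous basis of $U$ together with $e$ gives a basis of $\m/\m^2$, hence a
system of polynomial generators. So $H^*_{K_0}=\Q[U][e]$, and taking invariants
yields $H^*_K=\Q[U]^{\pi_0K}[e]$. By \eqref{eq:gysinodd}, $\rho^*$ kills $e$
and maps $\Q[U]^{\pi_0K}$ isomorphically onto $H^*_H$.
\end{proof}

\section{Double mapping cylinders with spherical fibres}

\subsection{The case of an odd-dimensional fibre}

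\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:split}, $\rho_+^*$ is surjective. Hence
Proposition~\ref{prop:MV} identifies all of $H^*_GM$ with the fibre product of
$\rho_-^*$ and $\rho_+^*$. In (a), $\rho_-^*$ is injective, so this is the ring
of polynomials in $H^*_H[e]$ whose constant term lies in $H^*_{K^-}$. In (b),
it is the ring of pairs in $H^*_H[e_-]\times H^*_H[e_+]$ with equal constant
terms. The map $f\mapsto\bigl(f(e_-,0),f(0,e_+)\bigr)$ sends $H^*_H[e_-,e_+]$
onto this ring with kernel $(e_-e_+)$.
\end{proof}

\subsection{The case of two even-dimensional fibres}

Assume the hypotheses of Theorem~\ref{thm:even}, so that $n_\pm\ge1$. Fix a
maximal torus $S$ of $H$, which is then maximal in $K^\pm$. The group
$\Xi=\langle W(K^-),W(K^+)\rangle$ is finite, because it lies in the image of
the compact group $N_G(S)$ in the discrete group $\Aut S$. Using
\eqref{eq:borel}, put
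\[
  A=H^*_H=(H^*_S)^{W(H)},\qquad
  A_\pm=\im\rho_\pm^*=(H^*_S)^{W(K^\pm)},\qquad
  B=A_-\cap A_+=(H^*_S)^{\Xi}.
\]
Write $P(N)=\sum_i\dim N^i\,t^i$ for the Poincar\'e series of a graded vector
space $N$. By \eqref{eq:gysineven}, there are $A_\pm$-linear surjections
$\partial_\pm\colon A\to A_\pm$ of degree $-2n_\pm$ with kernel $A_\pm$. Hence
\begin{equation}\label{eq:ranktwo}
  P(A)=(1+t^{2n_\pm})\,P(A_\pm),
\end{equation}
and, choosing $u_\pm\in A$ with $\partial_\pm u_\pm=1$,
\begin{equation}\label{eq:division}
  a-u_\pm\,\partial_\pm a\in A_\pm\qquad\text{for all }a\in A .
\end{equation}

For a finite subgroup $W\le\Aut S$, Molien's formula~\cite[\S2]{Sta79} reads
\[
  P\bigl((H^*_S)^W\bigr)=\frac1{|W|}\sum_{w\in W}
  \frac1{\det(1-t^2w\mid H^2_S)} .
\]
Only the identity contributes a pole of order $\dim S$ at $t=1$, so for
$W'\le W$,
\begin{equation}\label{eq:molien}
  \lim_{t\to1^-}P\bigl((H^*_S)^{W'}\bigr)\big/P\bigl((H^*_S)^{W}\bigr)=[W:W'].
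\end{equation}
By \eqref{eq:ranktwo} and \eqref{eq:molien}, $W(H)$ has index two in each of
$W(K^\pm)$, and so is normal in $\Xi$. The quotient $D=\Xi/W(H)$ is generated
by the involutions $w_\pm\in W(K^\pm)/W(H)$. It is thus dihedral, of order $2k$
by the definition of $k$. It acts on $A$, with $A^{w_\pm}=A_\pm$ and $A^D=B$.
Consider the graded $B$-module of anti-invariants
\[
  V=\{v\in A: w_-v=w_+v=-v\}.
\]

\begin{lemma}[Cf.~{\cite[\S5.2]{CGHM}}]\label{lem:projection}
There is a degree-preserving $B$-linear projection $\pi\colon A\to V$ with
kernel $A_-+A_+$.
\end{lemma}

\begin{proof}
The operators $-w_\pm$ generate a finite group of $B$-linear automorphisms of
$A$ whose fixed space is $V$. Let $\pi$ be the average over this group. If
$a\in A_\pm$, then $\pi a=\pi(-w_\pm a)=-\pi a$, so $\pi a=0$. Conversely,
$a+w_\pm a\in A_\pm$ for every $a\in A$, so the generators $-w_\pm$ act as the
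identity modulo $A_-+A_+$. Hence so does $\pi$, and
$\ker\pi\subseteq A_-+A_+$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $x$ is a nonzero homogeneous element of $V$ of least degree, then $V$ is the
free $B$-module on $x$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $A$ generated by the positive-degree elements of $B$;
it is $D$-stable. We claim that
\begin{center}
\emph{for every homogeneous $a\notin I$ there is a $B$-linear map
$\lambda\colon A\to A$ with $\lambda(a)=1$.}
\end{center}
We induct on $\deg a$. In degree zero, $a$ is a nonzero scalar and the claim is
clear. Let $\deg a>0$. If both $\partial_\pm a$ were in $I$, then
\eqref{eq:division} would give $w_\pm a\equiv a\pmod I$. Then $a$ would be
congruent to its $D$-average, which is a positive-degree element of $B$ and so
lies in $I$, a contradiction. Thus one of $\partial_\pm a$ is outside $I$. By
induction some $B$-linear $\lambda'$ sends it to $1$, and we take
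$\lambda=\lambda'\partial_\pm$. This proves the claim.

Now $x\notin I$. Otherwise $x=\sum b_ia_i$ with $b_i\in B$ and
$\deg a_i<\deg x$, and then $x=\pi x=\sum b_i\,\pi a_i=0$ by minimality. So
there is a $B$-linear $\lambda$ with $\lambda(x)=1$. For any $y\in V$, both
$x^2$ and $xy$ lie in $B$, and therefore
\[
  x^2\,\lambda(y)=\lambda(x^2y)=xy\,\lambda(x)=xy .
\]
As $A$ is a domain, $y=x\,\lambda(y)$. Since $w_\pm$ negate both $x$ and $y$,
they fix $\lambda(y)$, so $\lambda(y)\in B$. Thus $V=Bx$, and this module is
free because $A$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Lemma~\ref{lem:projection} gives an exact sequence
$0\to B\to A_-\oplus A_+\to A\to V\to0$. So
$P(B)-P(V)=P(A_-)+P(A_+)-P(A)$, and by \eqref{eq:ranktwo},
\[
  1-\frac{P(V)}{P(B)}
  =\frac{P(A)}{P(B)}\cdot
   \frac{1-t^{2(n_-+n_+)}}{(1+t^{2n_-})(1+t^{2n_+})}.
\]
As $t\to1^-$, we have $P(A)/P(B)\to2k$ by \eqref{eq:molien}, so the right side
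tends to zero. Hence $V\ne0$. By Lemma~\ref{lem:cyclic}, $V$ is free over $B$
on one element of some degree $d$, which is even because $V\subseteq A$. The
left side is therefore $1-t^d$. Dividing by $1-t$ and letting $t\to1^-$, we get
\[
  d=2k\cdot\frac{2(n_-+n_+)}{4}=k(n_-+n_+).
\]
By Proposition~\ref{prop:MV} and Lemma~\ref{lem:projection},
$H_G^{\mathrm{even}}M\cong B$ as an $H^*_G$-algebra, and
$H_G^{\mathrm{odd}}M\cong V[1]$ is a free $B$-module on one class of degree
$d+1$, whose square is zero. That is, $H^*_GM\cong B\otimes H^*S^{d+1}$.
\end{proof}

\begin{example}
Let $G=\mathrm{SU}(3)$, let $H$ be the diagonal torus, and let $K^\pm$ be the
two block-diagonal copies of $\mathrm U(2)$, so that $M=S^7$. Then
$A=\Q[s_1,s_2,s_3]/(s_1+s_2+s_3)$, the group $D$ is the symmetric group on the
$s_i$, and $\partial_\pm$ are nonzero multiples of the usual divided
differences. One can take $x=\prod_{i<j}(s_i-s_j)$, with $\lambda$ a multiple
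of $\partial_-\partial_+\partial_-$. Here $k=3$ and $n_\pm=1$, in agreement
with $\deg x=6$.
\end{example}

\begin{remark}
The spheres entered the proof of Theorem~\ref{thm:even} only through their
Euler characteristics and Gysin sequences. The theorem therefore holds whenever
$K^\pm/H$ have the rational cohomology of $S^{2n_\pm}$ and both bundles are
orientable.
\end{remark}

\end{document}
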